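\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\ch}{\operatorname{ch}}

\title{Local and integral homotopy types of gauge groups over Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the local homotopy types of gauge groups over a Riemann surface for every compact connected Lie group that is simple or has cyclic fundamental group. In particular, the converse to a theorem of Kameko, Kishimoto and Takeda always holds. The method also applies to spheres of any dimension. We then show that the classification is false without localization, already for $U(12)$, and we determine the integral homotopy types in a range.
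\end{abstract}

\maketitle

\section{Introduction}

The \emph{gauge group} of a principal bundle is the topological group of its automorphisms covering the identity of the base. For a fixed compact connected structure group $G$ and a fixed finite base, only finitely many homotopy types occur, by Crabb and Sutherland \cite{CS}, and one would like to list them. Over a sphere, the order of a Samelson product gives a sufficient condition for two gauge groups to be locally equivalent \cite{T2}. Necessity has been approached by computing invariants for each $G$ separately. This has succeeded for several groups of small rank \cite{HK,Ka,Ko,T2,T4} and at large primes \cite{KKTs}; see \cite{FH} for recent lower bounds.

In this paper, the base is mainly a compact connected Riemann surface $X$. The unitary case goes back to Atiyah and Bott \cite{AB} and Sutherland \cite{Su}. Principal $G$-bundles over $X$ are classified by $\pi_1(G)$, and we write $\G_\alpha(X,G)$ for the gauge group corresponding to $\alpha\in\pi_1(G)$. The universal cover of $G$ is $\R^r\times H$ with $H$ compact and simply-connected. A loop representing $\alpha$ lifts to a path from the identity, whose $H$-coordinate ends at a central element $z(\alpha)\in H$. We define
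\[
  s(\alpha)=\text{the order of }z(\alpha).
\]

\begin{example}
If $\pi_1(G)\cong\Z$ is generated by $\epsilon$, then $s(\epsilon)$ is the number $s(G)$ of \cite{KKT}, and we write $\G_k(X,G)$ for $\G_{k\epsilon}(X,G)$. For instance, $s(U(n))=n$.
\end{example}

For $\pi_1(G)\cong\Z$, Kameko, Kishimoto and Takeda \cite{KKT} proved that $\G_k(X,G)$ and $\G_l(X,G)$ are equivalent at every prime if $(k,s(G))=(l,s(G))$. They obtained the converse for $H=SU(n)^r$ and $H=SU(4n-2)^s\times Sp(2n-1)^t$, extending the case $G=U(p)$ due to Theriault \cite{T3}. Later, Minowa \cite{Mi} treated $SO(3)$ and $SO(4)$. Our first result needs no hypothesis on $H$ or on $\pi_1(G)$. Disconnected spaces are localized componentwise.

\begin{theorem}\label{local}
Let $G$ be any compact connected Lie group, and let $\alpha\in\pi_1(G)$. The following conditions on integers $k,l$ are equivalent:
\begin{enumerate}
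\item $(k,s(\alpha))=(l,s(\alpha))$;
\item $\G_{k\alpha}(X,G)_{(p)}\simeq\G_{l\alpha}(X,G)_{(p)}$ for every prime $p$;
\item $\G_{k\alpha}(X,G)\times\Omega^2G\simeq\G_{l\alpha}(X,G)\times\Omega^2G$, without localization.
\end{enumerate}
\end{theorem}

This covers all bundles when $\pi_1(G)$ is cyclic. One more computation settles all simple groups.

\begin{corollary}\label{simple}
Let $G$ be a compact connected Lie group with simple Lie algebra. Then $\G_\alpha(X,G)$ and $\G_\beta(X,G)$ are homotopy equivalent at every prime if and only if an automorphism of $G$ carries the subgroup $\langle\alpha\rangle$ of $\pi_1(G)$ onto $\langle\beta\rangle$.
\end{corollary}

The necessity in Theorem \ref{local} comes from a counting argument which works over every sphere. Let $\G_\alpha(S^d,G)$ be the gauge group of the bundle with clutching function $\alpha\in\pi_{d-1}(G)$, and let $\nu_p$ be the $p$-adic valuation.

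\begin{theorem}\label{sphere}
Let $G$ be a compact simply-connected Lie group, let $d\ge2$ and $\alpha\in\pi_{d-1}(G)$, and let $N$ be the order of the Samelson product $\langle\alpha,1_G\rangle$. For each prime $p$,
\[
  \G_{k\alpha}(S^d,G)_{(p)}\simeq\G_{l\alpha}(S^d,G)_{(p)}
  \quad\text{if and only if}\quad \nu_p((k,N))=\nu_p((l,N)).
\]
\end{theorem}

Thus for every simply-connected simple $G$ there are exactly $\nu_p(N)+1$ $p$-local types over $S^4$, where $\alpha$ generates $\pi_3(G)$. We do not compute $N$ in that case. Over a surface we need the following theorem. For $\pi_1(G)\cong\Z$ it is proved in \cite{KKT} by going through the classification of simple Lie groups. We give a short uniform proof. Let $\iota\colon H\to G$ be the natural homomorphism.

\begin{theorem}\label{Samelson}
For a compact connected Lie group $G$ and $\alpha\in\pi_1(G)$, both $\langle\alpha,1_G\rangle$ and $\langle\alpha,\iota\rangle$ have order $s(\alpha)$.
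\end{theorem}

Now we ask whether the localization in Theorem \ref{local} can be removed. If $k\equiv\pm l\bmod s(\alpha)$, the two gauge groups are integrally equivalent for a simple reason (Lemma \ref{sufficient}). So the answer is yes when $s(\alpha)\le4$, which includes every simple $H$ other than $SU(n)$. For $SU(n)$ the answer is no, and in a range this simple reason is the only one.

\begin{theorem}\label{integral}
Let $G$ be a compact connected Lie group locally isomorphic to $S^1\times SU(n)$ with $\pi_1(G)\cong\Z$. Suppose that $n\ge3q^3$ for every prime power $q$ dividing $s(G)/(k,s(G))$, or that $n=12$. Then
\[
  \G_k(X,G)\simeq\G_l(X,G)\quad\text{if and only if}\quad k\equiv\pm l\mod s(G).
\]
\end{theorem}

\begin{example}
The groups $\G_1(X,U(12))$ and $\G_5(X,U(12))$ are equivalent at every prime, and become equivalent after multiplying by $\Omega^2U(12)$, but they are not homotopy equivalent. The same holds for $U(n)$ with $k=n/p$ and $l=2n/p$ whenever $n$ has a prime factor $p\ge5$ with $3p^3\le n$, and such $n$ have density one. For $U(30030)$ there are $64$ local types and $15016$ integral types.
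\end{example}

Some hypothesis on $n$ is necessary, as the following integral counterpart of \cite{T3} shows.

\begin{theorem}\label{prime}
For a prime $p$, $\G_k(X,U(p))\simeq\G_l(X,U(p))$ if and only if $(k,p)=(l,p)$.
\end{theorem}

Two questions are not settled here. One is the integral classification outside the cases above, for example for $U(8)$ and $U(10)$. The other is the local comparison, for non-simple $G$, of two classes that are not multiples of a common class.

Section \ref{S2} recalls how gauge groups depend on Samelson products. Section \ref{S3} gives the counting argument, and deduces Theorem \ref{sphere} and, granting Theorem \ref{Samelson}, Theorem \ref{local}. Section \ref{S4} proves Theorem \ref{Samelson} and Corollary \ref{simple}. Section \ref{S5} studies maps between $U(n)$-gauge groups by K-theory, and Section \ref{S6} completes the proofs of Theorems \ref{integral} and \ref{prime}.

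\section{Gauge groups and Samelson products}\label{S2}

This section collects the sufficient conditions for equivalence and reduces surfaces to $S^2$. Throughout, $G$ is a compact connected Lie group and $[A,B]$ denotes based homotopy classes. For $d\ge2$ and $\alpha\in\pi_{d-1}(G)$, define
\[
  \partial_\alpha\colon G\to\Omega_0^{d-1}G,\qquad
  \partial_\alpha(g)(t)=\alpha(t)g\alpha(t)^{-1}g^{-1},
\]
where $\Omega^{d-1}_0G$ is the component of the constant map. This is the adjoint of $\langle\alpha,1_G\rangle$, so $\partial_{k\alpha}\simeq k\partial_\alpha$. It has finite order because $G$ is a finite complex and is rationally homotopy commutative. By Gottlieb \cite{G} and Lang \cite{L}, there is a homotopy fibration sequence
\begin{equation}\label{fibration}
  \Omega^dG\to\G_\alpha(S^d,G)\xrightarrow{e}G\xrightarrow{\partial_\alpha}\Omega_0^{d-1}G,
\end{equation}
in which $e$ is the homomorphism given by evaluation at the basepoint.

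Part (1) of the next lemma is due to Theriault \cite{T2}. Part (2) uses the pullback trick of Hilton and Roitberg \cite{HR}.

\begin{lemma}\label{sufficient}
Let $N$ be the order of $\partial_\alpha$, and put $F_k=\G_{k\alpha}(S^d,G)$.
\begin{enumerate}
\item If $\nu_p((k,N))=\nu_p((l,N))$, then the identity components of $F_k$ and $F_l$ are $p$-locally equivalent.
\item If $(k,N)=(l,N)$, then $F_k\times\Omega^dG\simeq F_l\times\Omega^dG$.
\item If $k\equiv\pm l\bmod N$, then $F_k\simeq F_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $u$-th power map of $\Omega_0^{d-1}G$ induces a map $F_k\to F_{uk}$. It is an equivalence for $u=-1$, which gives (3), and it is a $p$-local equivalence of identity components for $u$ prime to $p$. In (1) we have $uk\equiv u'l\bmod N$ for some $u,u'$ prime to $p$, so (1) follows.

In (2), each of $k\partial_\alpha$ and $l\partial_\alpha$ is a multiple of the other. The homotopy pullback of $F_k\to G\leftarrow F_l$ is the homotopy fiber of $l\partial_\alpha\circ e\colon F_k\to\Omega_0^{d-1}G$. This map is null-homotopic, so the pullback is $F_k\times\Omega^dG$. By symmetry it is also $F_l\times\Omega^dG$.
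\end{proof}

The following decomposition is due to Theriault \cite{T1} for $U(n)$; see also \cite{KKT}. We include the argument for general $G$.

\begin{proposition}\label{decomposition}
If $X$ has genus $g$, then $\G_\alpha(X,G)\simeq(\Omega G)^{2g}\times\G_\alpha(S^2,G)$.
\end{proposition}

\begin{proof}
Let $W\subset X$ be the $1$-skeleton, a wedge of $2g$ circles. The bundle is pulled back from $X/W=S^2$, and we trivialize it outside a disc meeting $W$ only at the basepoint. Restriction to $W$ gives a fibration
\[
  \G_\alpha(S^2,G)\to\G_\alpha(X,G)\to\map(W,G)/G\cong\map_*(W,G)=(\Omega G)^{2g}.
\]
Maps $X\to G$ sending the disc to $1$ are gauge transformations, and they form a space equivalent to $\map_*(X,G)$. Since $\Sigma W\to\Sigma X$ has a left homotopy inverse and $G\simeq\Omega BG$, the restriction $\map_*(X,G)\to\map_*(W,G)$ has a homotopy section. Hence so does the fibration above. Multiplying this section with the fiber inclusion gives the equivalence.
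\end{proof}

\section{Counting maps into gauge groups}\label{S3}

This section proves the converse of Lemma \ref{sufficient}(1). Counting maps from a well-chosen complex is the method of Hamanaka and Kono \cite{HK}. We show that a suitable complex always exists, in the spirit of Miyata's theorem on split extensions of modules \cite{My}.

Fix a prime $p$. A \emph{test complex} is a simply-connected finite complex $A$ such that $\widetilde H_*(A;\Z)$ is a finite $p$-group. Let $Z$ be a group-like space whose identity component has finitely generated homotopy groups. By obstruction theory, $[A,Z]$ is a finite $p$-group and $[A,Z]\cong[A,Z_{(p)}]$. Hence
\[
  c_A(Z)=|[A,Z]|
\]
depends only on the homotopy type of $Z_{(p)}$, and it is multiplicative on products. First, we show that test complexes detect torsion.

\begin{lemma}\label{detect}
Let $B$ be a $2$-connected finite complex, and let $Y=\Omega_0^{d-1}G$. If $w\in[B,Y]$ has order $p$, then there are a test complex $A$ and a map $f\colon A\to B$ such that $w\circ f$ is essential.
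\end{lemma}

\begin{proof}
Let $F$ be the homotopy fiber of the rationalization $B\to B_\Q$. It is simply-connected and has torsion homotopy groups. The map $F\to B$ is a mod $p$ homology equivalence, since its fiber $\Omega B_\Q$ is mod $p$ acyclic.

Let $\widehat Y$ be the $p$-completion of $Y$. We use three standard properties \cite{BK,Sul}: $[B,\widehat Y]=[B,Y]\otimes\Z_p$; the functor $[-,\widehat Y]$ inverts mod $p$ homology equivalences; and a map into $\widehat Y$ is null-homotopic if it is so on every finite subcomplex. Taking a CW model of $F$ with trivial $1$-skeleton, we find a simply-connected finite subcomplex $K\subset F$ on which $w$ is essential.

Let $m$ be least with $\widetilde H_m(K;\Q)\ne0$. By the rational Hurewicz theorem, some elements of $\pi_m(K)$ give a basis of $H_m(K;\Q)$. Replacing them by multiples, we may assume that they vanish in $\pi_m(F)$. Attaching cells along them kills $H_m(K;\Q)$ and leaves the other rational homology unchanged, and the map to $F$ extends. After finitely many steps we obtain a simply-connected finite complex $K'\to F$ with finite reduced homology on which $w$ is essential.

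The complex $K'$ is equivalent to the wedge of its primary parts. Since $pw=0$, the class $w$ vanishes on all of them except the $p$-primary one, which we take as $A$.
\end{proof}

Next, we produce a class of order exactly $p$. This needs an argument because $\partial_\beta$ need not be an H-map.

\begin{lemma}\label{order p}
Let $\beta\in\pi_{d-1}(G)$, and suppose that the order of $\partial_\beta\circ\iota$ is a positive power of $p$. Then there are a test complex $A$ and a map $f\colon A\to G$ such that $\partial_\beta\circ f$ has order $p$.
\end{lemma}

\begin{proof}
Since $H$ is $2$-connected, it is equivalent to a finite complex with trivial $2$-skeleton. Let $B$ be the lowest skeleton on which $\partial_\beta\circ\iota$ is essential, say the $m$-skeleton. Put $h=\iota|_B$ and $w=\partial_\beta\circ h$. For any $g\colon B\to G$, the commutator identity $[a,gh]=[a,g]\cdot g[a,h]g^{-1}$ gives
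\[
  \partial_\beta\circ(gh)=(\partial_\beta\circ g)\cdot gwg^{-1},
\]
where all products are pointwise.

The map $w$ is null-homotopic on the $(m-1)$-skeleton. So we may deform it to be constant outside a union of discs, one in the interior of each $m$-cell. As $G$ is connected, we may deform $g$ to be $1$ on these discs. For these representatives $gwg^{-1}=w$. It follows by induction that $\partial_\beta\circ h^j=jw$ in $[B,\Omega_0^{d-1}G]$ for all $j\ge1$.

The order of $w$ is a positive power of $p$, so $\partial_\beta\circ h^j$ has order $p$ for some $j$. Now apply Lemma \ref{detect} to this class.
\end{proof}

\begin{proposition}\label{necessary}
Let $\alpha\in\pi_{d-1}(G)$, let $N$ be the order of $\partial_\alpha\circ\iota$, and let $Z$ be as above. If $\G_{k\alpha}(S^d,G)\times Z$ and $\G_{l\alpha}(S^d,G)\times Z$ are $p$-locally equivalent, then $\nu_p((k,N))=\nu_p((l,N))$.
\end{proposition}

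\begin{proof}
Put $F_j=\G_{j\alpha}(S^d,G)$ and $Y=\Omega_0^{d-1}G$. Since $e$ in \eqref{fibration} is a homomorphism, the order of $[A,F_j]$ is the product of the orders of the kernel and the image of $e_*$. Thus for every test complex $A$,
\[
  c_A(F_j)=\bigl|[\Sigma A,Y]\big/j(\partial_\alpha)_*[\Sigma A,G]\bigr|\cdot
  \bigl|\{f\in[A,G]\mid j(\partial_\alpha\circ f)=0\}\bigr|.
\]
As $[\Sigma A,Y]$ and $[A,Y]$ are finite abelian $p$-groups, each factor is a non-decreasing function of $\nu_p(j)$.

Suppose that $\nu_p((k,N))<\nu_p((l,N))$, so that $\nu_p(k)<\nu_p(N)$ and $\nu_p(k)<\nu_p(l)$. Let $N'$ be the prime-to-$p$ part of $N$. Lemma \ref{order p} applies to $\beta=kN'\alpha$. For the resulting $A$ and $f$ we have $k(\partial_\alpha\circ f)\ne0$ and $l(\partial_\alpha\circ f)=0$. So the second factor is strictly larger for $l$ than for $k$, and $c_A(F_k\times Z)<c_A(F_l\times Z)$. This contradicts the hypothesis.
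\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Here $H=G$, and by \eqref{fibration} the set of components of the gauge group is $\pi_d(G)$ for every bundle. So the statement follows from Lemma \ref{sufficient}(1) and Proposition \ref{necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}, granting Theorem \ref{Samelson}]
Both $\partial_\alpha$ and $\partial_\alpha\circ\iota$ have order $s(\alpha)$, and gauge groups over $S^2$ are connected because $\pi_2(G)=0$. By Lemma \ref{sufficient} and Proposition \ref{decomposition}, (1) implies (2) and (3). For the converses, apply Proposition \ref{necessary} at each prime, with $Z=(\Omega G)^{2g}$ and $Z=(\Omega G)^{2g}\times\Omega^2G$ respectively.
\end{proof}

\section{Samelson products in Lie groups}\label{S4}

This section proves Theorem \ref{Samelson} by an integrality argument. For a central element $z\in H$, choose a path $\gamma$ from $1$ to $z$, and define $\partial_z\colon H\to\Omega H$ by $\partial_z(h)(t)=\gamma(t)h\gamma(t)^{-1}h^{-1}$. Under the equivalence $\Omega\iota\colon\Omega H\to\Omega_0G$, the map $\partial_{z(\alpha)}$ corresponds to $\partial_\alpha\circ\iota$.

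For a complex representation $\rho$ of $H$, let $\widetilde\ch\,\rho=\ch\rho-\dim\rho$, in the rational cohomology of $BH$. As in \cite{KKT}, we use the map out of a product that a vanishing Samelson product provides.

\begin{lemma}\label{integrality}
Let $z\in H$ be central of prime order $p$. Let $f\colon A\to H$ be a map from a simply-connected finite complex, with adjoint $\hat f\colon\Sigma A\to BH$, and suppose $\partial_z\circ f\simeq*$. Then there is a linear map
\[
  \delta\colon\widetilde H^*(BH;\Q)\to\widetilde H^{*-2}(\Sigma A;\Q),
\]
vanishing on decomposables, such that whenever $z$ acts on $\rho$ by the scalar $e^{-2\pi ia/p}$ with $a\in\Z$,
\[
  \frac ap\,\hat f^*(\widetilde\ch\,\rho)+\delta(\widetilde\ch\,\rho)\in\ch\widetilde K(\Sigma A).
\]
\end{lemma}

\begin{proof}
Let $G'$ be the quotient of $S^1\times H$ by the subgroup generated by $(e^{2\pi i/p},z)$, and let $\epsilon$ be the loop $t\mapsto[e^{2\pi it/p},\gamma(t)]$ in $G'$. The hypothesis says that $\langle\epsilon,f\rangle=0$ in $G'$. The adjoint Whitehead product then vanishes, so there is a map $\mu\colon S^2\times\Sigma A\to BG'$ extending the adjoints of $\epsilon$ and $f$.

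We have $H^*(BG';\Q)=\Q[y]\otimes H^*(BH;\Q)$, where $py$ is the first Chern class of the character $[u,h]\mapsto u^p$. This character has degree one on $\epsilon$, so $\mu^*y=x/p$ for a generator $x$ of $H^2(S^2;\Z)$. Define $\delta$ by
\[
  \mu^*w=\hat f^*w+x\,\delta(w)\qquad(w\in\widetilde H^*(BH;\Q)).
\]
Since $|w|\ge4$, the class $\delta(w)$ is reduced. Products of reduced classes vanish in $\Sigma A$, so $\delta$ kills decomposables.

The representation $\rho'([u,h])=u^a\rho(h)$ of $G'$ has Chern character $e^{ay}\ch\rho$. Hence
\[
  \ch\mu^*\rho'=\Bigl(1+\frac{ax}p\Bigr)\bigl(\dim\rho+\hat f^*(\widetilde\ch\,\rho)+x\,\delta(\widetilde\ch\,\rho)\bigr).
\]
By the K\"unneth formula, the coefficient of $x$ lies in $\ch K(\Sigma A)$. Its reduced part is the element in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Samelson}]
If $z(\beta)=1$, then $\beta$ is represented by a loop in the center of $G$, so $\partial_\beta\simeq*$. Taking $\beta=s(\alpha)\alpha$ shows that both orders divide $s(\alpha)$. If the order of $\partial_\alpha\circ\iota$ were a proper divisor of $s(\alpha)$, then $\partial_z\simeq*$ for some power $z$ of $z(\alpha)$ of prime order $p$. We show that this is impossible by applying Lemma \ref{integrality} to $f=1_H$.

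Let $V$ be the space of indecomposables of $H^*(H;\Q)$, viewed as a quotient of $\widetilde H^*(\Sigma H;\Q)$. The suspension $\hat f^*$ identifies the indecomposables of $H^*(BH;\Q)$ with $V$. So $\delta$ induces an endomorphism $\bar\delta$ of $V$, which lowers degree and is therefore nilpotent.

Let $\rho_1,\dots,\rho_m$ be the fundamental representations of $H$, and let $z$ act on $\rho_j$ by $e^{-2\pi ia_j/p}$. By Hodgkin \cite{Ho}, $K^*(H)$ is the exterior algebra on the classes of the maps $\rho_j\colon H\to U$. Hence the elements $\hat f^*(\widetilde\ch\,\rho_j)$ form a basis of $V$, and their $\Z$-span is the image of $\ch\widetilde K(\Sigma H)$. By Lemma \ref{integrality}, the matrix
\[
  \bar\delta+\tfrac1p\operatorname{diag}(a_1,\dots,a_m)
\]
is integral in this basis. So $p\bar\delta$ is a nilpotent integer matrix congruent to $-\operatorname{diag}(a_1,\dots,a_m)$ modulo $p$. This forces $p\mid a_j$ for all $j$. Then $z$ acts trivially in every fundamental representation, so $z=1$, a contradiction.
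\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
The homomorphism $\alpha\mapsto z(\alpha)$ is injective. If $\pi_1(G)$ is cyclic, all its subgroups are characteristic, and the statement is Theorem \ref{local}. Otherwise $G=PSO(4n)$ with $n\ge2$, and $\pi_1(G)=\{0,\alpha_0,\alpha_+,\alpha_-\}$, where $\alpha_0$ comes from $SO(4n)$.

Theorem \ref{local} separates $0$ from the other three classes. An automorphism of $G$ interchanges $\alpha_\pm$, and for $n=2$ triality permutes all three. It remains to separate $\alpha_0$ from $\alpha_+$ at the prime $2$ when $n\ge3$. In this range $\pi_6(G)=0$, $\pi_7(G)=\Z$ and $\pi_8(G)=\Z/2$. By \eqref{fibration}, $\pi_6(\G_\alpha(S^2,G))$ is the cokernel of $(\partial_\alpha)_*\colon\pi_7(G)\to\pi_8(G)$.

The class $\alpha_0$ comes from $SO(2)$ and $\pi_7(G)$ comes from $SO(4n-2)$. These subgroups commute, so the cokernel for $\alpha_0$ is $\Z/2$.

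Suppose that $(\partial_{\alpha_+})_*$ vanishes on $\pi_7(G)$. Apply Lemma \ref{integrality} to a generator $f\colon S^7\to Spin(4n)$ and the complexified vector representation $\rho$, on which $z(\alpha_+)$ acts by $-1$. Since $\rho$ is self-dual, $\ch_5\rho=0$. So $\frac12\hat f^*\ch_4\rho$ is integral. But $\hat f^*\ch_4\rho$ generates $H^8(S^8;\Z)$, because $\widetilde{KO}(S^8)\to\widetilde K(S^8)$ is an isomorphism. Hence the cokernel for $\alpha_+$ is zero, and Proposition \ref{decomposition} finishes the proof.
\end{proof}

\section{Unitary case}\label{S5}

This section finds an obstruction to integral equivalences between $U(n)$-gauge groups, where $n\ge2$. As in Zabrodsky's work on the genus of H-spaces \cite{Z}, the obstruction comes from determinants on homotopy groups modulo torsion.

\subsection{Moments}

We will use the following notation.
\begin{itemize}
\item $R=\Z[L]$ and $T=L-1$.
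\item The \emph{moments} of $F=\sum_r\mu_rL^r\in R$ are $F_j=\sum_r\mu_rr^{j-1}$ for $j\ge1$, with $0^0=1$.
\item The bilinear product $*$ on $R$ is given by $L^r*L^{r'}=L^{rr'}$, so $(F*F')_j=F_jF'_j$.
\item $DF=L\,dF/dL$, so $(DF)_j=F_{j+1}$.
\item $U$ is the stable unitary group, and $H^*(U;\Z)=\Lambda(x_1,x_2,\dots)$, where $x_m$ is the suspension of the Chern class $c_m$. It is primitive of degree $2m-1$ and takes the value $\pm(m-1)!$ on a generator of $\pi_{2m-1}(U)$.
\item $P_m=\Sigma(\C P^{m-1}_+)$, of dimension $2m-1$. We identify $[P_m,U]=K^{-1}(P_m)$ with $R/T^mR$, where $L$ is the Hopf line bundle.
\end{itemize}

From $F(e^x)=\sum_jF_jx^{j-1}/(j-1)!$ we see that $F\in T^mR$ if and only if $F_1=\dots=F_m=0$. In that case $F\equiv(F_{m+1}/m!)T^m\bmod T^{m+1}$. In particular, for every $b\in R$,
\begin{equation}\label{leading}
  b*T^{m-1}\equiv b_mT^{m-1}\mod T^m.
\end{equation}

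The series $F(e^x)$ is also the Chern character of $F$, and the rational Hurewicz map of the suspension $P_m$ is onto. So for $j\le m$ there is $\omega_j\in\pi_{2j-1}(P_m)\otimes\Q$ such that
\begin{equation}\label{omega}
  F_*(\omega_j)=F_j\in\Q=\pi_{2j-1}(U)\otimes\Q\qquad\text{for all }F\in[P_m,U].
\end{equation}
For a map $\Theta\colon U\to U$, we call $\Theta\circ L\in R/T^mR$ its \emph{symbol}. By \eqref{omega}, its $j$-th moment is the degree of $\Theta$ on $\pi_{2j-1}(U)$. Thus composition of maps corresponds to the $*$-product of symbols.

\subsection{Maps from $\Omega^2U(n)$ to $U(n)$}

Let $Y=\Omega^2U(n)$, and let $v\colon Y\to\Omega^2U\simeq U$ be stabilization followed by the Bott equivalence. We use $v$ to identify $\pi_{2j-1}(Y)$ with $\Z$ for $j<n$. The homology of $Y$ is known (see \cite{Ra}), but we need only the following elementary part.

\begin{lemma}\label{cohomology}
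In degrees at most $4n-5$, the map $v^*\colon H^*(U;\Z)\to H^*(Y;\Z)$ is onto, and its kernel is the ideal generated by the elements $mx_m$ with $m\ge n$.
\end{lemma}

\begin{proof}
Let $W=U/U(n)$. It is $2n$-connected, with cohomology $\Lambda(x_m\mid m>n)$. The map $v$ is the principal fibration with fiber $\Omega^3W$ induced by $\tau\colon U\simeq\Omega^2U\to\Omega^2W$. Let $\sigma$ be the cohomology suspension. By connectivity, $\sigma^3\colon H^{i+3}(W)\to H^i(\Omega^3W)$ is an isomorphism for $0<i\le4n-5$. So in this range $H^*(\Omega^3W)$ has the basis $y_m=\sigma^3x_{m+1}$, where $m\ge n$ and $|y_m|=2m-2$.

The class $y_m$ transgresses to $\tau^*\sigma^2x_{m+1}$. This class is primitive and takes the value $\pm m!$ on a generator of $\pi_{2m-1}(U)$, so it is $\pm mx_m$.

In total degree at most $4n-5$, the part of the Serre spectral sequence off the bottom row is spanned by elements $wy_m$ with $|w|\le2n-3$. Such a $w$ lies in $\Lambda(x_1,\dots,x_{n-1})$. The differentials $wy_m\mapsto\pm mwx_m$ are therefore injective, with images in distinct summands of $H^*(U)$ for distinct $m$. The statement follows.
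\end{proof}

\begin{proposition}\label{symbol}
For every map $f\colon Y\to U(n)$ there is $b\in R$ such that $f$ has degree $b_j$ on $\pi_{2j-1}$ for all $j<n$, and
\begin{equation}\label{condition}
  b*T^nR\subset DR+T^{2n-2}R.
\end{equation}
\end{proposition}

\begin{proof}
Consider the operations $\gamma^i=\sum_r\binom{i-1}{r-1}\lambda^r$ on $K^{-1}(A)=\widetilde K(\Sigma A)$. They are represented by loop maps $U\to U$, and $\gamma^i$ vanishes for $i>n$ on every class that factors through $U(n)$. Since $\lambda^r$ acts on $\widetilde K(S^{2j})$ by $(-1)^{r-1}r^{j-1}$, the symbol of $\gamma^i$ is $\pm LT^{i-1}$.

Let $\zeta_m=\Omega^2\gamma^{m+1}$, regarded as a self-map of $U$ by Bott periodicity. Then $\zeta_m\circ v\simeq*$ for $m\ge n$, and the symbol of $\zeta_m$ is $\pm D(LT^m)$. So $\zeta_m$ has degree $0$ on $\pi_{2j-1}$ for $j<m$, and degree $\pm m!$ on $\pi_{2m-1}$. Its Chern character is primitive, so the leading term of $\zeta_m\in K^{-1}(U)$ in the Atiyah--Hirzebruch spectral sequence is $\pm mx_m$.

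We work in a bounded range of dimensions, so in taking K-theory we may replace $U$ by a unitary group of large rank and $Y$ by a large finite skeleton. Let $\F$ denote the classes vanishing on the $(4n-5)$-skeleton, and let $J\subset K^*(U)$ be the ideal generated by the $\zeta_m$ with $m\ge n$. We claim that $v^*$ induces an isomorphism
\begin{equation}\label{Kiso}
  K^*(U)/(J+\F)\cong K^*(Y)/\F.
\end{equation}
The spectral sequence of $U$ collapses. So by Lemma \ref{cohomology}, all classes of $H^*(Y)$ of degree at most $4n-5$ are permanent cycles, and hence no non-zero such class is a boundary. Thus the associated graded of $K^*(Y)/\F$ is $H^{\le4n-5}(Y)$, and $v^*$ is onto. If an element of the kernel is not in $\F$, then by Lemma \ref{cohomology} its leading term is that of an element of $J$. Subtracting this element raises the filtration, and induction proves \eqref{Kiso}.

Regard $f$ as an element of $K^{-1}(Y)$, and choose $\Theta\in K^{-1}(U)$ with $v^*\Theta\equiv f\bmod\F$. Let $b\in R$ represent the symbol of $\Theta$ in $R/T^{2n-2}R$. Then $f$ has the stated degrees. For $i>n$ we have $\gamma^if=0$, so $\gamma^i\Theta\in J+\F$ by \eqref{Kiso}.

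Now restrict along $L\colon P_{2n-2}\to U$. This kills $\F$, since $\dim P_{2n-2}=4n-5$, and it kills products, since $P_{2n-2}$ is a suspension. It sends each $\zeta_m$ into the image of $DR$. Therefore $b*LT^{i-1}\in DR+T^{2n-2}R$ for all $i>n$. These elements $LT^{i-1}$ span $T^nR$ modulo $T^{2n-2}R$, and $b*T^{2n-2}R\subset T^{2n-2}R$. This gives \eqref{condition}.
\end{proof}

Next, we turn \eqref{condition} into divisibility of moments. The operators $\Phi$ and $\Psi$ below are the usual ones in the theory of $p$-adic measures.

\begin{lemma}\label{divisibility}
Suppose that $b\in R$ satisfies \eqref{condition}.
\begin{enumerate}
\item If $n<m\le2n-2$, then $m$ divides $b_m$.
\item If $p$ is a prime, $e\ge1$ and $n\ge(p+1)ep^e$, then $p^e$ divides $b_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{leading} and \eqref{condition}, $b_mT^{m-1}\equiv DF\bmod T^m$ for some $F\in R$. Dividing by $L$, which is a unit modulo $T^m$, gives $b_mT^{m-1}\equiv dF/dT\bmod T^m$. Compare the coefficients of $T^{m-1}$.

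(2) Put $Q=p^e$ and $\Phi(F)=F(L^Q)=L^Q*F$. Define an additive map $\Psi\colon R\to R$ by $\Psi(L^r)=L^{r/Q}$ if $Q\mid r$, and $\Psi(L^r)=0$ otherwise. Then
\[
  \Psi(\Phi(F)F')=F\Psi(F'),\qquad\Psi(DR)\subset QR,\qquad b*\Phi(F)=\Phi(b*F).
\]
Let
\[
  i=\lceil n/Q\rceil+e-1,\qquad j=\lfloor(2n-2)/Q\rfloor-e+1.
\]
We have $e\le i$, $j<n$ and $j-i\ge n/Q-2e\ge(p-1)e$. Since $\Phi(T)\equiv T^Q\bmod p$, the binomial theorem gives
\[
  \Phi(T^i)\in T^{Q(i-e+1)}R+QR\subset T^nR+QR,
\]
\[
  T^{2n-2}\in T^{Q(j+e-1)}R\subset\Phi(T^j)R+QR.
\]
So for $i<w\le j$, condition \eqref{condition} yields
\[
  \Phi(b*T^{w-1})=b*\Phi(T^{w-1})\in DR+\Phi(T^j)R+QR.
\]
Applying $\Psi$, we get $b*T^{w-1}\in T^jR+QR$. Hence $Q\mid b_w$ by \eqref{leading}.

For $w>e$ and every integer $r$, the number $r^{w-1}(r^{p-1}-1)^e$ is divisible by $Q$. This gives the Kummer congruence
\[
  \sum_{t=0}^e(-1)^t\binom et\,b_{w+t(p-1)}\equiv0\mod Q.
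\]
The interval $i<w\le j$ contains $e$ consecutive terms of the progression $w\equiv n\bmod p-1$. By the congruence, $Q$ divides $b_w$ for all later terms as well, and in particular for $w=n$.
\end{proof}

\subsection{Maps between gauge groups}

Write $\G_k=\G_k(S^2,U(n))$. By \cite{G}, $\G_k$ is the loop space of the degree $k$ component of $\map(S^2,BU(n))$. So stabilization defines a map
\[
  (u,v)\colon\G_k\to\map(S^2,U)\simeq U\times\Omega^2U\simeq U\times U.
\]
Here $u$ is the stabilization of the evaluation map. On the fiber $Y$ of \eqref{fibration}, $u$ is trivial and $v$ is the map considered above. Put
\[
  n_0=n/(k,n),\qquad k_0=k/(k,n).
\]
The relation in the next lemma is a linearization of one found by Takeda \cite{Ta} in $H^*(B\G_k)$.

\begin{lemma}\label{realization}
\begin{enumerate}
\item For $j<n$, the map $(u,v)$ is an isomorphism $\pi_{2j-1}(\G_k)\to\Z^2$.
\item It maps $\pi_{2n-1}(\G_k)/\mathrm{torsion}$ isomorphically onto $\Z\cdot(n_0,k_0)$.
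\item The maps $(L,0),(0,L)\colon P_{n-1}\to U\times U$ and $(n_0L,k_0L)\colon P_n\to U\times U$ lift to $\G_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare $Y\to\G_k\to U(n)$ with $U\to U\times U\to U$. The five lemma gives (1). The kernel of $(u,v)$ on $\pi_{2n-1}$ is finite, because $\pi_{2n-1}(Y)$ is finite.

Let $A$ be $S^{2n-1}$, $P_{n-1}$ or $P_n$. Let $\eta\in\widetilde K(S^2)$ be the Bott class and $x=\ch\eta$. A pair $(\xi,\xi')$ in $\widetilde K(\Sigma A)$ lifts to $\G_k$ if and only if the class
\[
  n+k\eta+\xi+\eta\xi'\in K(S^2\times\Sigma A)
\]
is represented by a bundle of rank $n$, relative to the given one on $S^2$. Since $\dim(S^2\times\Sigma A)\le2n+2$, the only obstruction is $c_{n+1}$. Products vanish in $\Sigma A$, so the total Chern class is
\[
  (1+kx)\Bigl(1+\sum_{i\ge1}(-1)^{i-1}(i-1)!\,(\ch_i\xi+x\ch_{i-1}\xi')\Bigr).
\]
Hence $c_{n+1}=\pm(n-1)!\,x\ch_n(k\xi-n\xi')$, in a torsion-free group. This proves (2) and (3).
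\end{proof}

We can now obtain the obstruction.

\begin{proposition}\label{rigidity}
Let $(k,n)=(l,n)$. Suppose that $n\ge3q^3$ for every prime power $q$ dividing $n_0$, or that $n=12$. If a map $h\colon\G_k\to\G_l$ induces isomorphisms on the odd homotopy groups modulo torsion, then $k\equiv\pm l\bmod n$.
\end{proposition}

\begin{proof}
We may assume that $h$ is based and that $n_0>1$. Put $l_0=l/(l,n)$. By Lemma \ref{realization}, $h$ acts on $\pi_{2j-1}$ for $j<n$ by a matrix $M_j\in GL_2(\Z)$. On $\pi_{2n-1}$ it sends $(n_0,k_0)$ to $\varepsilon(n_0,l_0)$, where $\varepsilon=\pm1$.

Compose the lifts of $(L,0)$ and $(0,L)$ with $(u,v)\circ h$. By \eqref{omega}, we obtain $a,a',b,b'\in R$, determined modulo $T^{n-1}$, such that
\[
  M_j=\begin{pmatrix}a_j&b_j\\a'_j&b'_j\end{pmatrix}\qquad(j<n).
\]
The entry $b_j$ is the degree on $\pi_{2j-1}$ of the composite $Y\to\G_k\xrightarrow{h}\G_l\to U(n)$. So by Proposition \ref{symbol}, we may choose $b$ to satisfy \eqref{condition}.

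Next, compose the lift of $(n_0L,k_0L)$ with $(u,v)\circ h$. The result is a pair in $R/T^nR$ whose $n$-th moments are $\varepsilon(n_0,l_0)$, and whose lower moments agree with those of $(n_0a+k_0b,\ n_0a'+k_0b')$. The $n$-th moment of an element of $T^{n-1}R$ is divisible by $(n-1)!$. Therefore
\begin{equation}\label{top}
  n_0a_n+k_0b_n\equiv\varepsilon n_0,\qquad n_0a'_n+k_0b'_n\equiv\varepsilon l_0\mod(n-1)!.
\end{equation}

We claim that $n_0^2$ divides both $(n-1)!$ and $b_n$. Suppose first that $n\ge3q^3$ for every $q=p^\nu$ dividing $n_0$. Then $q^2<n$, and $2\nu(p+1)q^2\le3\nu pq^2\le3q^3\le n$. So the claim follows from Lemma \ref{divisibility}(2) with $e=2\nu$.

If $n=12$, then $144\mid11!$, and Lemma \ref{divisibility}(1) gives $16\mid b_{16}$ and $9\mid b_{18}$. For every integer $r$ we have $r^{11}\equiv r^{15}\bmod16$ and $r^{11}\equiv r^{17}\bmod9$. So $144\mid b_{12}$, and the claim holds in this case too.

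It now follows from \eqref{top} that
\begin{equation}\label{mod n0}
  a_n\equiv\varepsilon,\qquad b_n\equiv0,\qquad k_0b'_n\equiv\varepsilon l_0\mod n_0.
\end{equation}
Finally, let $\Delta=a*b'-b*a'$, so that $\Delta_j=\det M_j=\pm1$ for $j<n$. Take $j=n-\varphi(n_0)$, where $\varphi$ is Euler's function. For each prime $p\mid n_0$ we have $j\ge n/p>\nu_p(n_0)$. Hence $r^{n-1}\equiv r^{j-1}\bmod n_0$ for every integer $r$, and so $\Delta_n\equiv\Delta_j=\pm1\bmod n_0$.

By \eqref{mod n0}, $\Delta_n\equiv\varepsilon b'_n$, so $b'_n\equiv\pm1\bmod n_0$. Using \eqref{mod n0} once more gives $k_0\equiv\pm l_0\bmod n_0$, that is, $k\equiv\pm l\bmod n$.
\end{proof}

\section{Proofs of Theorems \ref{integral} and \ref{prime}}\label{S6}

This section deduces the two integral classifications. We begin with the one in which $n$ is large.

\begin{proof}[Proof of Theorem \ref{integral}]
If $k\equiv\pm l\bmod s(G)$, the gauge groups are equivalent by Theorem \ref{Samelson}, Lemma \ref{sufficient}(3) and Proposition \ref{decomposition}.

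For the converse, we first reduce to $U(n)$. As $\pi_1(G)$ is torsion-free, $[G,G]=SU(n)$. Represent a generator $\epsilon$ of $\pi_1(G)$ by a circle subgroup, which maps isomorphically onto $G/SU(n)$. Every bundle $P$ over $S^2$ reduces to this subgroup, so its elements are gauge transformations. Hence the homomorphism $\G_k(S^2,G)\to\map(S^2,G/SU(n))\simeq S^1$ has a homotopy section. Thus $\G_k(S^2,G)$ is equivalent to the product of $S^1$ and the group of sections of the adjoint bundle $P\times_GSU(n)$. That group depends only on the associated $PU(n)$-bundle, that is, on $z(\epsilon)^k$. Therefore
\[
  \G_k(S^2,G)\simeq\G_{km}(S^2,U(n))\quad\text{for all }k,
\]
for a fixed integer $m$ whose class in $\Z/n$ has order $s(G)$. In particular, $n/(km,n)=s(G)/(k,s(G))$.

Suppose that $\G_k(X,G)\simeq\G_l(X,G)$. Then $(km,n)=(lm,n)$ by Theorem \ref{local}. Passing to identity components in Proposition \ref{decomposition}, we get an equivalence
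\[
  (\Omega_0G)^{2g}\times\G_{km}\simeq(\Omega_0G)^{2g}\times\G_{lm}.
\]
The odd homotopy groups of $\Omega_0G$ are finite. So composing with the inclusion and the projection gives a map $\G_{km}\to\G_{lm}$ as in Proposition \ref{rigidity}. Hence $km\equiv\pm lm\bmod n$, which means $k\equiv\pm l\bmod s(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Necessity follows from Theorem \ref{local}. By Lemma \ref{sufficient}(3) and Proposition \ref{decomposition}, it remains to show that $\G_k\simeq\G_l$ for $n=p\ge5$ and $k,l$ prime to $p$. By Lemma \ref{realization}(1), the connected group $\G_k$ has fundamental group $\Z^2$. So it is equivalent to the product of a torus and its universal cover $\widetilde\G_k$, and it suffices to compare the universal covers.

Let $E=\Omega(SU(p)\langle3\rangle)$ be the $2$-connected cover of $\Omega_0U(p)$. Represent $\epsilon$ by the loop $\operatorname{diag}(1,\dots,1,e^{2\pi it})$, which commutes with $SU(p-1)$. Then $\partial_\epsilon|_{SU(p)}$ factors through the projection $\pi\colon SU(p)\to S^{2p-1}$ and an element $\omega$ of the finite group $\pi_{2p-1}(E)$. Comparing homotopy groups in \eqref{fibration} shows that $\widetilde\G_k$ is the homotopy fiber of $(k\omega)\circ\pi\colon SU(p)\to E$.

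By Lemma \ref{sufficient}(3), we may change $k$ and $l$ modulo $p$ so that both are divisible by the prime-to-$p$ part of the order of $\omega$. Then $k\omega$ is $p$-primary, and $l\omega=rk\omega$ for some integer $r$ prime to $p$.

By Serre \cite{Se}, $SU(p)$ is $p$-locally equivalent to $S^3\times S^5\times\dots\times S^{2p-1}$, and $\pi_{2p}(S^{2j-1})$ has no $p$-torsion for $j\ge3$. So $E_{(p)}\simeq\Omega(S^3\langle3\rangle)_{(p)}\times E'$, with $k\omega$ in the first factor. Consider the self-equivalence of $E_{(p)}$ given by the $r$-th power map on the first factor and the identity on $E'$. It is rationally the identity, because the first factor is rationally trivial. By the fracture square, it glues with the identity of $E[1/p]$ to a self-equivalence of $E$. This equivalence carries $k\omega$ to $l\omega$, and so $\widetilde\G_k\simeq\widetilde\G_l$.
\end{proof}

\end{document}
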